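\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ct}{ct}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{Thinning of the circular $\beta$-ensemble:\\ gap probabilities on several arcs for every removal probability}
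\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of the $n$ points of the circular $\beta$-ensemble is removed independently with probability $s$. We compute the probability that all remaining points lie in a given finite union of arcs, up to a factor $1+O(n^{-c})$. The result holds for every $\beta>0$, is uniform in $s\in[0,1)$, and has explicit constants. The proof combines a rigidity estimate based on the maximum principle with loop equations.
\end{abstract}

\section{Introduction}

If each eigenvalue of a random matrix is overlooked with probability $s$, how likely is it that none is seen in a given region? Incomplete spectra of this kind go back to Bohigas and Pato \cite{BP}. Charlier and Claeys \cite{CC} studied the question for Haar unitary matrices of size $n$ and a single arc. For exponentially small $s$ they found the term of order $n^2$ in the logarithm of the probability, and they predicted theta functions in the later terms.

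We determine the probability itself, for any number of arcs, any $\beta>0$, and all $s$ at once. The range of $s$ includes the transition to Fisher--Hartwig behaviour and the transitions at which components of the limiting support disappear.

\paragraph{Thinned circular $\beta$-ensemble.}
The C$\beta$E is the law of $n$ angles $\theta_i\in\mathbb R/2\pi\mathbb Z$ with density
\begin{equation}\label{cbe}
\frac1{Z_n}\prod_{i<l}|e^{i\theta_i}-e^{i\theta_l}|^\beta,\qquad Z_n=(2\pi)^n\frac{\Gamma(1+\beta n/2)}{\Gamma(1+\beta/2)^n}.
\end{equation}
Let $M=2m\ge2$, let $a_1<\dots<a_M<a_{M+1}=a_1+2\pi$, and put $I_j=[a_j,a_{j+1}]$. Indices are extended periodically. We take $\gamma=I_1\cup I_3\cup\dots\cup I_{M-1}$, and write $\Phi$ for the set of points that survive the thinning.

\paragraph{Conditioning on the numbers of points.}
Let $N_j$ be the number of points in $I_j$ before thinning, and put $k_{\rm ev}=k_2+k_4+\dots+k_M$. Then
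\begin{equation}\label{sum}
\PP(\Phi\subset\gamma)=\sum_k s^{k_{\rm ev}}\,\PP(N=k).
\end{equation}
For $\beta=2$ this is the Toeplitz determinant whose symbol is $1$ on $\gamma$ and $s$ on $\gamma^c$. We will evaluate the relevant terms of \eqref{sum} one by one, by studying the C$\beta$E conditioned on $N=k$.

\section{Statement of results}

We use the notation
\[
\alpha=\frac\beta2,\quad q=\frac12-\frac1\beta,\quad \nu=\alpha q^2,\quad \lambda=\frac{4\nu-1}6,\quad \lambda'=\frac{1+2\nu}6,\quad \sigma_j=(-1)^j,\quad [u]=2\sin\frac u2,
\]
and we parametrize the removal probability by $s=e^{-\alpha xn}=e^{-\pi\beta t}$, so that $t=xn/2\pi$.

\subsection{Known regimes}

\paragraph{Case I: $s$ fixed.}
For $\beta=2$ this is covered by the Fisher--Hartwig formula, see \cite{DIK}. That formula was recently proved for all $\beta$ by Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN}.

\paragraph{Case II: $s=0$, or $x$ large.}
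For one arc and $\beta=2$, Widom's formula \cite{W} for $s=0$ persists for $x$ above a critical value $x_c$ \cite{CC0}. For one arc, $s=0$ and all $\beta$, the asymptotics including the constant are in \cite{Xu}. Partial results for several arcs, with $\beta=2$ and $s=0$, are in \cite{Ma}.

\paragraph{Case III: intermediate $s$.}
For one arc, $\beta=2$ and fixed $x\le x_c$, the limit of $n^{-2}\log\PP(\Phi\subset\gamma)$ is given by \cite[Theorem 2.1]{CC}. For the sine kernel on one interval, Bothner, Deift, Its and Krasovsky \cite{BDIK} confirmed the oscillations predicted by Dyson \cite{Dy} and extended the formula of Case I to slowly growing $t$; see also \cite{Az}. Away from all transitions, the shape of the expansion for multi-cut $\beta$-ensembles was predicted in \cite{BDE} and proved in \cite{BG,Sh}. For $\beta=2$ and soft edges its constant is explicit \cite{CFWW}.

\subsection{Large $n$ asymptotics for every removal probability}

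Choose $b_j$ with $a_j<b_j\le b_{j+1}<a_{j+1}$ for even $j$, and with $\sum_{j=1}^M(b_j-a_j)=0$. The \emph{bands} are $J_j=I_j$ for odd $j$ and $J_j=[b_j,b_{j+1}]$ for even $j$. The $j$th \emph{gap} lies between $a_j$ and $b_j$. We call the measure
\[
d\mu(\theta)=\frac n{2\pi}\prod_{j=1}^M\Big|\frac{[\theta-b_j]}{[\theta-a_j]}\Big|^{1/2}d\theta,\qquad\theta\in J_1\cup\dots\cup J_M,
\]
\emph{admissible}. It has mass $n$, and $g(u)=\int\log|[u-\theta]|\,d\mu(\theta)$ takes a constant value $\ell_j$ on $J_j$ (Section \ref{sec:adm}). Put $\kappa_j=\mu(J_j)$ and $F=\int g\,d\mu=\ell\cdot\kappa$.

Let $\Delta_{aa}=\prod_{i<j}|[a_i-a_j]|$, $\Delta_{bb}=\prod_{i<j}|[b_i-b_j]|$, $\Delta_{ab}=\prod_{i,j}|[a_i-b_j]|$ and $R(\theta)=\prod_j|[\theta-a_j][\theta-b_j]|$. If all $\kappa_j>0$, define
\[
\cA=\int_{J_1\times\dots\times J_{M-1}}\prod_{i<l}|[\theta_i-\theta_l]|\prod_i\frac{d\theta_i}{\pi\sqrt{R(\theta_i)}},\qquad
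\tau=\Big(\frac n4\Big)^{M\lambda}\cA^{-1/2}\Delta_{aa}^{-\nu}\Delta_{ab}^{\lambda}\Delta_{bb}^{-\lambda'}.
\]
For $\sum\eta_j=0$, let $\cB(\eta)$ be the minimum of $-\iint\log|[\theta-\theta']|\,d\varsigma\,d\varsigma$ over signed measures on the bands with $\varsigma(J_j)=\eta_j$. This is a positive quadratic form. By Lemma \ref{lem:per}, it is given by hyperelliptic periods.

We also need some special functions. Put $\varphi(z)=\frac\alpha2z^2\log(\alpha z)-\frac{3\alpha}4z^2$ and
\begin{align*}
c_\beta&=\lim_{k\to\infty}\Big(\sum_{i=1}^k\log\Gamma(\alpha i)-\varphi(k+q)-\frac{k+q}2\log2\pi+\frac{\lambda'}2\log k\Big),\qquad C_\beta=e^{2c_\beta}\alpha^{\nu-1}(2\pi)^q,\\
\cG(t)&=\lim_{n\to\infty}n^{-\alpha t^2}\prod_{k=0}^{n-1}\frac{\Gamma(1+\alpha k)^2}{\Gamma(1+\alpha(k+it))\Gamma(1+\alpha(k-it))},\qquad
\widehat\cG(t)=\cG(t)\,t^{\alpha t^2-\lambda}e^{-\frac32\alpha t^2-\pi\alpha qt}.
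\end{align*}
For $\beta=2$ one has $c_2=\zeta'(-1)$ and $\cG(t)=G(1+it)G(1-it)$, with Barnes' $G$-function. By Appendix \ref{app:G},
\begin{equation}\label{Gas}
\widehat\cG(t)=C_\beta\,(1+O(1/t))\qquad\text{as }\Re t\to+\infty,\ \Im t=O(1).
\end{equation}
Finally, for $\sum k_j=n$ we write $\eta=k+q\sigma-\kappa$ and set
\begin{align}
\cP(k;\kappa)&=\alpha^{m-\frac12}\,C_\beta^{2m}\,\tau\,e^{\alpha F+\beta\ell\cdot\eta-\alpha\cB(\eta)},\label{defP}\\
H(k_j,\kappa_j)&=\frac{\prod_{i=1}^{k_j}\Gamma(\alpha i)}{e^{c_\beta}(2\pi)^{(k_j+q)/2}}\;\kappa_j^{\lambda'/2}(\alpha\kappa_j)^{-\frac\alpha2(k_j+q)^2}e^{\alpha\kappa_j(k_j+q)-\frac\alpha4\kappa_j^2}.\label{defH}
\end{align}

The \emph{equilibrium measure} is the measure of mass $n$ that minimizes
\begin{equation}\label{energy}
-\iint\log|[\theta-\theta']|\,d\mu\,d\mu+xn\,\mu(\gamma^c).
\end{equation}
It is admissible by Lemma \ref{lem:eq}. We write $\Omega_x=\mu(\gamma^c)/n$.

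\begin{theorem}\label{main}
Fix $\beta>0$ and $\gamma$. Let $\kappa,\tau,\cB$ and $\cP$ be those of the equilibrium measure. There is $c>0$ such that the following holds as $n\to\infty$.
\begin{enumerate}
\item Uniformly over all $s\in(0,1)$ for which $\min_j\kappa_j\ge\sqrt n$,
\begin{equation}\label{th1}
\PP(\Phi\subset\gamma)=\alpha^{m-\frac12}\,\widehat\cG(t)^{2m}\,\tau\,s^{-mq}\,e^{-\alpha n^2\int_0^x\Omega_\xi d\xi}
\sum_{\substack{k\in\mathbb Z^M\\ \sum k_j=n}}e^{-\alpha\cB(k+q\sigma-\kappa)}\,\big(1+O(n^{-c})\big).
\end{equation}
\item For any fixed $x_0>0$, uniformly over $x_0\le x\le\infty$,
\begin{equation}\label{th2}
\PP(\Phi\subset\gamma)=\sum_ks^{k_{\rm ev}}\,\cP(k;\kappa)\prod_{j\ \rm even}H(k_j,\kappa_j)\,\big(1+O(n^{-c})\big).
\end{equation}
The sum is over integers $k_j\ge0$ with $\sum k_j=n$ and $|k-\kappa|\le\log^6n$. If some $\kappa_j$ vanish, $\cP\prod H$ means its limit as these $\kappa_j\downarrow0$ through admissible measures on the same arcs. This limit is finite and positive.
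\end{enumerate}
\end{theorem}

\begin{remark}
All $\kappa_j$ are of order $n$ when $x$ is small, so the two parts together cover every $s\in[0,1)$. The sum in \eqref{th1} is a Riemann theta function of genus $2m-1$ with characteristics. The factor $\widehat\cG$ describes the passage to Case I. The factors $H$ describe the disappearance of bands, possibly several at a time; compare \cite{Ey}. The arcs are fixed throughout, and we have not optimized $c$.
\end{remark}

\begin{remark}
Let $\gamma=[-L,L]$ and $0<x<x_c$. As in \cite{CC}, write the second band as $[\pi-T,\pi+T]$. Then $R(\theta)=4|\cos\theta-\cos L||\cos\theta+\cos T|$ and
\[
\tau=\frac{\big(\frac n2(\cos L+\cos T)\big)^{2\lambda}}{(2\sin L)^{\nu}(2\sin T)^{\lambda'}\sqrt\cA},\qquad
\cA=\frac1\pi\int_{-L}^L\frac{d\theta}{\sqrt R},\qquad
\cB(-1,1)=\frac1\cA\int_L^{\pi-T}\frac{d\theta}{\sqrt R}.
\]
For $\beta=2$, the exponential factor of order $n^2$ in \eqref{th1} is the content of \cite[Theorem 2.1]{CC}.
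\end{remark}

\begin{remark}
The proof also shows that the terms of \eqref{th2}, once normalized, give the law of $N$ conditioned on $\Phi\subset\gamma$, up to $O(n^{-c})$ in total variation.
\end{remark}

\subsubsection*{Outline}

In Section \ref{sec:loop} we prove that $\PP(N=k)/\cP(k;\kappa)$ is almost constant along a deformation of the arcs which nearly closes all gaps. In Section \ref{sec:proofs} we evaluate this ratio at the end of the deformation, treat bands with few points, and prove Theorem \ref{main}. The appendices contain the estimates for small gaps.

Loop equations for $\beta$-ensembles come from \cite{Jo,BG,Sh}, and formal expressions of the type of $\tau$ appear in \cite{Ch}. Beyond classical facts, we rely on three results, each stated where it is used: a variational formula from \cite{KK}, the Killip--Nenciu model, and the fixed-parameter Fisher--Hartwig formula from the preprint \cite{CMNN}.

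\section{Loop equation analysis}\label{sec:loop}

Constants $c,C>0$ may change from line to line. We write $O^*$ for a bound that holds up to a fixed power of $\log n$. The function $\ct u=\frac12\cot\frac u2$ satisfies
\begin{equation}\label{add}
(\ct A-\ct B)\ct(B-A)=\ct A\ct B+\tfrac14,\qquad \ct'=-\ct^2-\tfrac14 .
\end{equation}

\subsection{Admissible measures and conformal maps}\label{sec:adm}

For admissible $\mu$, let $y(u)=\int\ct(u-\theta)\,d\mu(\theta)$. For $\Im u>0$ we have
\begin{equation}\label{y}
y=-\frac{in}2\prod_jf_j,\qquad f_j(u)=\Big(\frac{1-e^{i(u-b_j)}}{1-e^{i(u-a_j)}}\Big)^{1/2}.
\end{equation}
Indeed, $\prod f_j$ equals $1$ at $i\infty$, is positive on the bands and is imaginary on the gaps, so \eqref{y} is its Herglotz representation. It follows that $\mu$ has mass $n$, that $g$ is constant on each band, and that $g$ increases along each gap from $a_j$ to $b_j$.

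Let $\zeta$ be a primitive of $iy$ with $\Im\zeta=g$. It is a Schwarz--Christoffel map from the upper half-plane onto the region above a periodic step function. The $j$th step has width $\pi\kappa_j$ and height $\ell_j$, and is a slit if $\kappa_j=0$. Conversely, take such a region in which the even steps are higher than their neighbours. By the Schwarz--Christoffel formula it comes, up to translation, from an admissible measure for suitable $a_j$.

We call $\mu$ \emph{$v$-regular} if the odd arcs $I_j$ have length at least $c$ and all gaps have length comparable to $d:=v/n$. Then $|\ell_j-\ell_{j-1}|\asymp v$ for all $j$. Also $\kappa_j\asymp n$ for odd $j$, and $\kappa_j\le Cn|J_j|$ for even $j$.

\begin{lemma}\label{lem:eq}
\begin{enumerate}
\item Let the odd arcs have length at least $c$, let $j$ be even, and suppose that both $\ell_j-\ell_{j\pm1}\asymp v$. Then both gaps in $I_j$ have length comparable to $v/n$.
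\item The equilibrium measure is admissible and $\min(t,n)$-regular. For odd $j$, $\ell_j=\ell_1$. For even $j$, $\ell_j\le\ell_1+\pi t$, with equality if $\kappa_j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. On $I_j$ we have $|y|^2\asymp n^2|u-b_j||u-b_{j+1}|/(|u-a_j||u-a_{j+1}|)$. Hence the integral of $|y|$ over either gap is at most $Cn$ times its length. Over the longer gap it is at least $cn$ times its length.

2. The variational conditions \cite{ST} say that $g\le\ell_1+\pi t1_{\gamma^c}$ quasi-everywhere, with the reverse inequality on the support. Arcs are non-thin at each of their points, so the upper bound holds everywhere on the circle. The maximum principle gives $g>\ell_1$ off the support. Thus the support contains $\gamma$, and $g=\ell_1$ there.

By upper semicontinuity of $g$, the support avoids the points of $\gamma^c$ near the $a_j$. So $g$ is continuous on the support, hence everywhere. Off the support $g$ is strictly concave, so each component of $\gamma^c$ meets the support in an interval or not at all. Since $\Re(iy)>0$, the map $\zeta$ is univalent, and it maps onto a region of the above type. Therefore $\mu$ is admissible. Regularity follows from part 1, since the two gaps fill $I_j$ when $\kappa_j=0$.
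\end{proof}

\subsection{Contours and periods}

Let $\mu$ be $v$-regular with $v\ge1$. Let $\Gamma_j$ be the positively oriented rectangle around $J_j$ whose vertical sides pass through the midpoints of the adjacent gaps and whose horizontal sides lie on $\Im u=\pm1$. The \emph{periods} of $f$ are $\oint_jf=\frac1{2\pi i}\int_{\Gamma_j}f\,du$.

Put $\varrho(u)=1/(d+|\Im u|)$. Let $\cN$ be the union of the discs of radius $c/\varrho(u)$ centred at points $u$ of the contours, with $c$ small. We shrink $\cN$ whenever we use Cauchy's estimates. On $\cN$ we have $|y|\asymp n$, and $\int_{\Gamma_j}\varrho\,|du|=O(\log n)$.

Let $\cR$ be the space of functions $\sum r_j\ct(u-a_j)$ with $\sum r_j=0$. These are the periodic meromorphic functions that vanish at $\pm i\infty$ and have at most simple poles, located at the $a_j$. In particular $y^2+n^2/4\in\cR$.

\begin{lemma}\label{lem:per}
If $\sum\eta_j=0$, there is a unique $\omega_\eta\in\cR/y$ with periods $\eta_j$, and $|\omega_\eta|\le C|\eta|\varrho$ on $\cN$. If $\eta$ is real and all $\kappa_j>0$, then $\omega_\eta=\int\ct(u-\theta)\,d\varsigma(\theta)$, where $\varsigma$ is the minimizer defining $\cB(\eta)$.
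\end{lemma}

\begin{proof}
Assume all $\kappa_j>0$ and let $r\in\cR$ be real. Then $r/y$ is imaginary on the bands. So it is the transform of a signed measure $\varsigma$ of mass zero whose potential $\int\log|[u-\theta]|\,d\varsigma$ equals a constant $p_j$ on $J_j$. This characterizes the minimizer with masses $\eta_j=\varsigma(J_j)$.

Write the potential as a combination of the harmonic measures of the bands. This gives $\varsigma|_{J_j}=\sum_{l\ne j}(p_l-p_j)\varsigma_{lj}$, with positive measures $\varsigma_{lj}$ of masses $c_{lj}=c_{jl}$. If $p_l>p_j$ and $B=\{i:p_i\le p_j\}$, then
\[
c_{lj}(p_l-p_j)\le\sum_{i\in B,\ i'\notin B}c_{ii'}(p_{i'}-p_i)=\sum_{i\in B}\eta_i.
\]
So $\varsigma$ has total variation at most $C|\eta|$, which gives the bound. It extends by continuity to bands reduced to a point. It shows that the period map is injective, hence bijective, since $\dim\cR=M-1$.
\end{proof}

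We will use the following consequence on $\cN$:
\begin{equation}\label{inv}
\text{if $f$ has zero periods and }yf\in\cR+O^*(\epsilon n\varrho),\text{ then }f=O^*(\epsilon\varrho).
\end{equation}

\subsection{Rigidity}

Put $w(u)=\sum_i\ct(u-\theta_i)$. The next proof starts from an identity for random Lagrange polynomials due to Ameur \cite{Am}.

\begin{lemma}\label{lem:rig}
Let $\mu$ be $v$-regular and let $\log^2n\le\Lambda\le v^{1/3}$. Consider one of the following laws:
\begin{itemize}
\item[(i)] the C$\beta$E conditioned on $N=k$ and reweighted by $\prod f(\theta_i)$, where $|k-\kappa|\le\Lambda$, and $|\log f|\le\Lambda$ on the arcs containing points;
\item[(ii)] the C$\beta$E conditioned on $\Phi\subset\gamma$, where $s>0$ and $\mu$ is the equilibrium measure.
\end{itemize}
Outside an event of probability at most $2\pi ne^{-\Lambda}$,
\begin{equation}\label{rig}
\ell_j-g(\theta_i)\le C\Lambda^2\ \text{ for all }\theta_i\in I_j,\qquad |w-y|\le C\Lambda^2\varrho\ \text{ on }\cN,
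\end{equation}
and every point in the $j$th gap lies in the quarter of that gap adjacent to $b_j$.
\end{lemma}

\begin{proof}
Consider (i). Let $U(u)=\sum_l\log|[u-\theta_l]|$, and let $U_i$ be the same sum without $l=i$. Given the other points, $\theta_i\in I_j$ has density proportional to $e^{\beta U_i}f$ on $I_j$. Therefore
\[
\int_{I_j}e^{\beta(U_i(\theta)-U_i(\theta_i))}\frac{f(\theta)}{f(\theta_i)}\,d\theta
\]
has expectation at most $2\pi$. We discard the event that one of these $n$ integrals exceeds $e^\Lambda$. The rest of the proof is deterministic.

Since $|I_j|\ge1/n$, the Bernstein--Walsh inequality gives $U_i\le\max_{I_j}U_i+C$ within distance $n^{-3}$ of $I_j$, and likewise for $U$. By Cauchy's estimate, $e^{U_i}$ has Lipschitz constant $Cn^3\max_{I_j}e^{U_i}$ near $I_j$. This implies first that $\max_{I_j}U_i\le U_i(\theta_i)+C\Lambda$. It then implies that $U_i\ge U_i(\theta_i)-1$ within distance $\epsilon=e^{-C_1\Lambda}$ of $\theta_i$, if $C_1$ is large.

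Spread each point uniformly over the circle of radius $\epsilon$ around it. Call the resulting measure $\widetilde\mu$ and its potential $\widetilde U\ge U$. The function $h=\widetilde U-g$ is continuous on the cylinder $\mathbb C/2\pi\mathbb Z$, vanishes at $\pm i\infty$, and has Laplacian $2\pi(\widetilde\mu-\mu)$. By \eqref{y}, $g$ is H\"older continuous with exponent $\frac12$ and constant $Cn$ near the real line. With $m_j=\max_{I_j}U-\ell_j$, we obtain
\begin{equation}\label{AB}
h\le m_j+C\ \text{ on }J_j,\qquad h\ge m_j+\ell_j-g(\theta_i)-C\Lambda\ \text{ on the circle around }\theta_i\in I_j.
\end{equation}

Suppose that an interval $[h_0,h_0+\Delta]\subset[\min h,\max h]$, with $\Delta\ge4$, is at distance more than $C\Lambda$ from all $m_j$. Let $\phi=\min((h-h_0)_+,\Delta)$ and $B=\{j:m_j>h_0\}$. By \eqref{AB}, $\phi=\Delta$ on the circles around points of $I_j$ for $j\in B$, and $\phi=0$ on $J_j$ for $j\notin B$. Green's formula gives
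\[
\frac1{2\pi}\int|\nabla\phi|^2=\int\phi\,d(\mu-\widetilde\mu)\le\Delta\sum_{j\in B}(\kappa_j-k_j)\le C\Delta\Lambda .
\]
By the maximum principle, $h$ attains its maximum on the support of $\mu$ and its minimum on a circle. It varies by at most $1$ on discs of radius $\epsilon^2$. The capacity of the condenser formed by two such discs gives $\int|\nabla\phi|^2\ge c\Delta^2/\log(1/\epsilon)$. Hence $\Delta\le C\Lambda^2$.

There are only $M$ values $m_j$, and $\min h\le0\le\max h$, so $|h|\le C\Lambda^2$. Now \eqref{AB} gives $m_j\ge-C\Lambda^2$, and then the first bound in \eqref{rig}. On the three quarters of a gap adjacent to $a_j$, the function $g$ is at least $cv$ below its maximum on that arc, so they contain no points. Thus $h$ is harmonic near $\cN$, and the second bound follows from $w-y=2\partial_uh$.

In case (ii) the weight is $s^{1_{\gamma^c}}$, and we let $\theta$ in the first integral range over the whole circle. By Lemma \ref{lem:eq}, \eqref{AB} then holds on the support of $\mu$ and on the circles, with every $m_j$ replaced by $\sup_{\mathbb R}(U-\pi t1_{\gamma^c})-\ell_1$. The maximum principle gives $|h|\le C\Lambda$ directly, and we conclude as before.
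\end{proof}

\subsection{The loop equations}\label{sec:le}

Let $\mu$ be $v$-regular with $v\ge\log^{18}n$ and all $\kappa_j>0$. We condition on $N=k$, where $|k-\kappa|\le\log^6n$. For a smooth periodic $\psi$, put
\[
\mathcal L[\psi]=\sum_i\psi'(\theta_i)+\beta\sum_{i<l}(\psi(\theta_i)-\psi(\theta_l))\ct(\theta_i-\theta_l).
\]
Changing variables by the flow of $\psi$ gives $\EE\mathcal L[\psi]=\sum_j\psi(a_j)\partial_{a_j}\log\PP(N=k)$. If $\psi$ vanishes at all $a_j$, it gives for smooth $X$
\begin{equation}\label{ibp}
\EE\Big[\mathcal L[\psi]X+\sum_i\psi(\theta_i)\partial_iX\Big]=0 .
\end{equation}
By \eqref{add}, $\mathcal L[\ct(u-\cdot)]=\alpha\mathcal T(u)$, where $\mathcal T=w^2+2qw'+n^2/4$.

Choose smooth $e_j$ with $e_j(a_l)=\delta_{jl}$, $\sum e_j=1$ and $e_j'=O(n)$. Choose a smooth cutoff $0\le\chi\le1$ with $\chi'=O(n)$, which vanishes on the middle quarter of each gap and equals $1$ outside the middle halves. Let $\bE$ be the expectation reweighted by $\prod\chi(\theta_i)$. We use \eqref{ibp} with this product included in $X$, and with
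\[
\psi(\theta)=\ct(u-\theta)-\sum_j\ct(u-a_j)e_j(\theta),\qquad u\in\cN .
\]
All integrands are bounded by a power of $n$. By Lemma \ref{lem:rig}, the terms with $\chi'$ and the contribution of the exceptional event are smaller than any power of $n$. We suppress such errors.

Let $\xi=w-\bE w$. The choices $X=\prod\chi(\theta_i)$ and $X=\xi(u')\prod\chi(\theta_i)$ give, as functions of $u$,
\begin{equation}\label{le}
\alpha\bE\mathcal T(u)=\sum_j\ct(u-a_j)\,\partial_{a_j}\log\PP(N=k)\in\cR,\qquad
\alpha\bE[\mathcal T(u)\xi(u')]-\mathcal D[\bE w]\in\cR,
\end{equation}
where $\mathcal D[w]=\partial_{u'}\big[(w(u)-w(u'))\ct(u'-u)\big]-\ct(u-a_1)w'(u')$.

\paragraph{The covariance.}
Let $B$ be the fundamental bidifferential of the hyperelliptic curve of $y$, normalized to have zero periods on the $\Gamma_j$. Write $\cK(u,u')\,du\,du'=-B(u,u'^*)$, where $*$ exchanges the sheets. In $u$, this kernel is analytic off the bands, has zero periods, vanishes at $\pm i\infty$, and has inverse square root singularities at the endpoints. Its boundary values satisfy $\cK_++\cK_-=\ct'(u-u')$. So $2y\cK-\mathcal D[y]$ has no jump, and it belongs to $\cR$.

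We have $\mathcal D[\bE w-y]=O^*(\varrho(u)\varrho(u')^2)$. This follows from \eqref{rig}, by Cauchy's estimate if $|u-u'|\le c/\varrho(u')$ and term by term otherwise. Expanding $\mathcal T$ around $y$ in the second relation of \eqref{le}, we find
\[
2y(u)\big(\alpha\bE[\xi(u)\xi(u')]-\cK(u,u')\big)\in\cR+O^*(\varrho(u)\varrho(u')/d).
\]
By \eqref{inv},
\begin{equation}\label{cov}
\alpha\bE[\xi(u)^2]=\cK(u,u)+O^*(\varrho^2/v).
\end{equation}

\paragraph{The mean.}
Let $p=y'/y$, which has periods $\sigma_j$. Let $\omega=\omega_\eta$ with $\eta=k+q\sigma-\kappa$. Write $\bE w=y-qp+\omega+w_2$, so that $w_2$ has zero periods. The first relation in \eqref{le} gives $yw_2\in\cR+O^*(\varrho^2)$, and hence $w_2=O^*(\varrho/v)$ by \eqref{inv}. Substituting this and \eqref{cov} back, we get
\begin{equation}\label{ET}
\bE\mathcal T=y^2+\frac{n^2}4+2y\omega+S+2y\big(w_2+q(\omega/y)'\big)+O^*(\varrho^2/v),
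\end{equation}
where $S=q^2(p^2-2p')+\omega^2+\alpha^{-1}\cK(u,u)$.

\subsection{A differential identity}

\begin{proposition}\label{prop:diff}
Consider a smooth family of $v$-regular admissible measures, parametrized by $v\ge\log^{18}n$, with moving endpoints and fixed masses $\kappa_j>0$. Write a dot for $d/dv$, and assume that $\dot\ell_j-\dot\ell_1=O(1)$. If $|k-\kappa|\le\log^6n$, then
\[
\frac d{dv}\log\frac{\PP(N=k)}{\cP(k;\kappa)}=O^*(v^{-2}).
\]
\end{proposition}

\begin{proof}
Put $\langle Q\rangle=\sum_j\dot\ell_j\oint_jQ/y$. Let $e$ run over the endpoints of the bands, with $\varepsilon_e=-1$ at the $a_j$ and $\varepsilon_e=1$ at the $b_j$. Let $Q$ be periodic and meromorphic, with equal finite limits at $\pm i\infty$, and suppose its only poles have principal parts $s_{2,e}(u-e)^{-2}+s_{1,e}(u-e)^{-1}$. We claim that
\begin{equation}\label{bil}
\langle Q\rangle=\sum_e\Big(s_{1,e}\,\dot e-\frac{s_{2,e}}{2+\varepsilon_e}\frac d{dv}\sum_{e'\ne e}\varepsilon_{e'}\log|[e-e']|\Big).
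\end{equation}

Since the masses are fixed, $G(u)=\frac d{dv}\int\log[u-\theta]\,d\mu(\theta)$ is single-valued off the bands. It has opposite limits at $\pm i\infty$, as does $y$, so $\sum_j\oint_jGQ/y=0$. On $J_j$ we have $G_++G_-=2\dot\ell_j$. So $\psi_j=(G-\dot\ell_j)/y$ has no jump there, and $\langle Q\rangle=-\sum_j\oint_j\psi_jQ$.

Near an endpoint $e$ of $J_j$, write $\int_e^uy=X(u)^{1+\varepsilon_e/2}$, where $X$ is analytic with a simple zero at $e$. Then $\psi_j=\dot X/X'$. Therefore $\psi_j(e)=-\dot e$ and $\psi_j'(e)=\frac d{dv}\log X'(e)$. Up to a constant, $|X'(e)|^{2+\varepsilon_e}=\prod_{e'\ne e}|[e-e']|^{\varepsilon_{e'}}$. This proves \eqref{bil}.

We apply $\langle\cdot\rangle$ to \eqref{ET}. By \eqref{le} and \eqref{bil}, the left side gives $\alpha^{-1}\frac d{dv}\log\PP(N=k)$. Since $\langle1\rangle=0$, we have $\langle y^2+n^2/4\rangle=\kappa\cdot\dot\ell=\dot F$. Also $\langle2y\omega\rangle=2\eta\cdot\dot\ell$. The function $w_2+q(\omega/y)'$ has zero periods. The error term divided by $y$ has periods $O^*(v^{-2})$. These sum to zero, as they do for every other term, so the error contributes $O^*(v^{-2})$.

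It remains to compute $\langle S\rangle$. First, $p=\frac12\sum_e\varepsilon_e\ct(u-e)$. So $p^2-2p'$ has $s_{2,e}=\frac14+\varepsilon_e$ and $s_{1,e}=\frac12\sum_{e'\ne e}\varepsilon_e\varepsilon_{e'}\ct(e-e')$, which gives
\[
\langle p^2-2p'\rangle=\frac d{dv}\log\big(\Delta_{aa}^{-1}\Delta_{ab}^{2/3}\Delta_{bb}^{-1/3}\big).
\]

Second, transport the minimizer $\varsigma$ by the vector field $\ct(u-\cdot)$, with $u$ in a gap. Minimality and \eqref{add} give $\omega(u)^2=-\sum_e\ct(u-e)\,\partial_e\cB(\eta)$. Hence $\langle\omega^2\rangle=-\dot\cB(\eta)$.

Third, we use the following result of \cite{KK}. Consider the curve $\mathsf w^2=\prod(z-z_e)$, and let $\mathsf A$ be the matrix of periods of the holomorphic forms $z^ldz/\mathsf w$ over the normalizing cycles. Then the residue on the curve of $B(P,P^*)/dz$ at $z_e$ equals
\[
\partial_{z_e}\log\Big(\det\mathsf A\prod_{e'<e''}(z_{e'}-z_{e''})^{1/4}\Big).
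\]
We put $z=e^{iu}$. By Vandermonde's formula, $|\det\mathsf A|$ is a constant multiple of $\cA$. As $\cK(u,u)$ is real on the gaps, taking real parts shows that it has
\[
s_{2,e}=\frac1{16},\qquad s_{1,e}=-\frac12\,\partial_e\log\big(\cA\,(\Delta_{aa}\Delta_{ab}\Delta_{bb})^{1/4}\big).
\]
By \eqref{bil}, $\langle\cK(u,u)\rangle=\frac d{dv}\log(\cA^{-1/2}\Delta_{ab}^{-1/6}\Delta_{bb}^{-1/6})$.

Altogether $\alpha\langle S\rangle=\frac d{dv}(\log\tau-\alpha\cB(\eta))$, and the proposition follows from \eqref{defP}.
\end{proof}

\section{Proof of the main result}\label{sec:proofs}

The minimum of \eqref{energy} is concave in $x$ with derivative $n^2\Omega_x$, and it vanishes at $x=0$. By Lemma \ref{lem:eq} it equals $F-2n\ell_1$. So, if the equilibrium measure has all $\kappa_j>0$, then for every $k$ with $\sum k_j=n$,
\begin{equation}\label{expo}
s^{k_{\rm ev}}e^{\alpha F+\beta\ell\cdot\eta}=e^{\beta n\ell_1-\alpha F+\beta q\sigma\cdot\ell}=s^{-mq}e^{-\alpha n^2\int_0^x\Omega_\xi d\xi}.
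\end{equation}

\subsection{Small gaps}

Let $Y_j=\sum_i\arg(1-e^{i(\theta_i-a_j)})$, $\bn_j=n|I_j|/2\pi$ and $(\nabla z)_j=z_{j+1}-z_j$. Then $N=\bn+\pi^{-1}\nabla Y$. Put $\delta=\min_j|I_j|$, $K=\lfloor n^{1/20}\rfloor$, and
\[
\cF(\bt)=\prod_jn^{\alpha t_j^2}\cG(t_j)\prod_{i<j}|[a_i-a_j]|^{-\beta t_it_j}.
\]
The next two statements are proved in Appendices \ref{app:FH} and \ref{app:gap}.

\begin{proposition}\label{prop:FH}
There are $r_0,c_0>0$ with the following property. Suppose that $n\delta\ge cK$, $\bt\in\mathbb C^M$, $|\bt|\le K^{c_0}$, and $|\Im(t_1+\dots+t_j)|\le1/\beta$ for all $j$. Then, uniformly,
\[
\EE e^{\beta\bt\cdot Y}=\cF(\bt)\,1_{|\Im\bt|<r_0}+O(K^{-c_0})\,\cF(\Re\bt).
\]
\end{proposition}

For an admissible measure, put $t_j=(\ell_j-\ell_{j-1})/\pi$, so that $-\ell\cdot N=-\ell\cdot\bn+\bt\cdot Y$. Define a matrix $\Sigma$ by $\Sigma_{jj}=\log(n/|t_j|)$ and $\Sigma_{ij}=-\log|[a_i-a_j]|$. We parametrize vectors with $\sum z_j=0$ by $z_j=\phi_j-\phi_{j-1}$, where $\phi_0=\phi_M=0$. Let $D$ be the determinant of the form $\pi^{-1}z\cdot\Sigma z$ in the variables $\phi_1,\dots,\phi_{M-1}$.

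\begin{lemma}\label{lem:gap}
Let $\mu$ be $v$-regular, with $\log(\delta/d)\asymp\log(1/d)$ and $\epsilon=(d/\delta)\log(1/d)\to0$. For real $z$ with $\sum z_j=0$ we have $z\cdot\Sigma z\asymp|z|^2\log(1/d)$, and
\begin{align}
\pi(\kappa-\bn)&=\nabla(\Sigma\bt+\bt)+O(v\epsilon),&
2\ell\cdot\bn-F&=\bt\cdot\Sigma\bt+\tfrac32|\bt|^2+O(v^2\epsilon),\label{g1}\\
\cB(\pi^{-1}\nabla\Sigma z)&=z\cdot\Sigma z\,(1+O(\epsilon)),&
\tau&=D^{-1/2}\textstyle\prod_j|t_j|^\lambda\,(1+O(\epsilon)).\label{g2}
\end{align}
\end{lemma}

Set $V=K^{\min(c_0/2,1/4)}$. If $v\le V$ and $n\delta\ge cK$, the lemma applies and $(1+v^2)\epsilon=O(n^{-c})$. Since $\pi\sum|t_j|=2\sigma\cdot\ell$, the definition of $\widehat\cG$ then gives
\begin{equation}\label{match}
e^{-\beta\ell\cdot\bn}\cF(\bt)=\tau D^{1/2}e^{-\alpha F+\beta q\sigma\cdot\ell}\prod_j\widehat\cG(|t_j|)\,(1+O(n^{-c})).
\end{equation}

\subsection{Prescribed numbers of points}

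\begin{proposition}\label{prop:can}
Let $\mu$ be $v$-regular with $v\ge V$ and all $\kappa_j\ge K$. If $|k-\kappa|\le\log^6n$, then $\PP(N=k)=\cP(k;\kappa)(1+O(n^{-c}))$.
\end{proposition}

\begin{proof}
For $V\le v'\le v$, multiply the heights of the step region by $v'/v$ and keep the widths. This gives admissible measures with the same masses. Normalized by $a_1=0$, their endpoints depend smoothly on $v'$, because the regions are affine images of one another \cite{AB}.

The odd steps have width at least $cn$, and all heights differ by at most $Cn$. So each odd step has harmonic measure at least $c$ as seen from $i\infty$. That harmonic measure is $|I_j|/2\pi$. By Lemma \ref{lem:eq}, the new measures are $v'$-regular. Integrating Proposition \ref{prop:diff}, we may assume $v=V$, at the cost of a factor $1+O^*(1/V)$. Moreover $\kappa_j\ge K$ implies $n\delta\ge cK$.

Let $z^*$ be the solution of $\nabla\Sigma z^*=\pi\eta$ with $\sum z_j^*=0$. It is $O^*(1)$. Fourier inversion along $\Re z=z^*$ gives
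\[
e^{-\beta\ell\cdot(k-\bn)}\PP(N=k)=\alpha^{M-1}\int_{[-1/\beta,1/\beta]^{M-1}}e^{\pi\beta\phi\cdot(k-\bn)}\,\EE e^{\beta(\bt+z)\cdot Y}\,d(\Im\phi).
\]
By \eqref{Gas} and Taylor's formula,
\[
\log\frac{\cF(\bt+z)}{\cF(\bt)}=\beta z\cdot(\Sigma\bt+\bt)+\pi\alpha q\,\sigma\cdot z+\alpha z\cdot\Sigma z+O^*(1/V).
\]
We sum by parts and use \eqref{g1}. Up to a factor $1+O(n^{-c})$,
\[
e^{\pi\beta\phi\cdot(k-\bn)}\frac{\cF(\bt+z)}{\cF(\bt)}=e^{\pi\beta\phi\cdot\eta+\alpha z\cdot\Sigma z}=e^{-\alpha z^*\cdot\Sigma z^*}e^{-\alpha\Im z\cdot\Sigma\Im z}.
\]
The Gaussian integral is of order $(\log n)^{-(M-1)/2}$. Its part with $|\Im z|\ge r_0$ is $O(n^{-c})$, and so is the error from Proposition \ref{prop:FH}. Using \eqref{g2}, we obtain
\[
e^{-\beta\ell\cdot(k-\bn)}\PP(N=k)=\cF(\bt)\,\alpha^{m-\frac12}D^{-1/2}e^{-\alpha\cB(\eta)}(1+O(n^{-c})).
\]
Now apply \eqref{match}, \eqref{Gas} and $F=\ell\cdot\kappa$.
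\end{proof}

\subsection{Bands with few points}

In this subsection the $a_j$ are fixed. We fix an admissible measure of mass one, with mass vector $\kappa^0$, some of whose even entries may vanish. We consider $\kappa$ with $\kappa/n$ close to $\kappa^0$, and allow the total mass to vary.

\begin{lemma}\label{lem:an}
Every such $\kappa\ge0$ is the mass vector of an $n$-regular admissible measure. The functions
\[
\widetilde F=\alpha F-\sum_{j\ \rm even}\varphi(\kappa_j),\qquad\log\widetilde\tau=\log\tau+\frac{\lambda'}2\sum_{j\ \rm even}\log\kappa_j
\]
extend analytically across $\kappa_j=0$. The third derivatives of $\widetilde F$ and the first derivatives of $\log\widetilde\tau$ are $O(1/n)$. Moreover $\partial_jF=2\ell_j$, and $\partial_\eta^2F=-2\cB(\eta)$ if $\sum\eta_j=0$ and all $\kappa_j>0$.
\end{lemma}

\begin{proof}
Normalize to total mass $\mathsf m$ near $1$, and write $y^2=-\mathsf m^2/4+r$ with $r\in\cR$. The periods of $y$ are analytic in $(\mathsf m,r)$. By Lemma \ref{lem:per} this map has invertible differential. So $y^2$ is analytic in $\kappa$, and real for real $\kappa$. Its simple zeros stay real.

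Near a double zero, $y^2=((u-b)^2-\epsilon)E(u)^2$, with $b$, $\epsilon$ and $E>0$ analytic in $\kappa$. Moreover
\[
\kappa_j=\frac\epsilon\pi\int_{-1}^1\sqrt{1-\xi^2}\,E(b+\sqrt\epsilon\,\xi)\,d\xi .
\]
So $\epsilon/\kappa_j$ is analytic and positive, which proves the first claim. The same substitution shows that $\cA$ is analytic and positive. It also shows that the only non-analytic term in $\ell$ due to this band is a term $\frac12\kappa_j\log\epsilon$ in $\ell_j$. This gives the analytic extensions, and the bounds follow by scaling.

Finally, $\partial_jF=2\int g\,d(\partial_j\mu)=2\ell_j$. Since $\partial_\eta y=\omega_\eta$, Lemma \ref{lem:per} gives $\eta\cdot\partial_\eta\ell=-\cB(\eta)$.
\end{proof}

An admissible measure minimizes the logarithmic energy among measures with its masses on the $I_j$, so it is determined by these masses. Define
\[
\cP^\sharp(k)=\alpha^{m-\frac12}C_\beta^{2m}\,\big(\widetilde\tau e^{\widetilde F}\big)(k+q\sigma)\prod_{j\ \rm even}\frac{\prod_{i=1}^{k_j}\Gamma(\alpha i)}{e^{c_\beta}(2\pi)^{(k_j+q)/2}}.
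\]
Replace $\widetilde\tau$ by its value at $\kappa$, and $\widetilde F$ by its second-order Taylor polynomial at $\kappa$. By \eqref{defP} and \eqref{defH}, the result is exactly $\cP\prod H$. So the limits in Theorem \ref{main} exist, and for $|k-\kappa|\le\log^6n$ with equal total masses,
\begin{equation}\label{sharp}
\cP^\sharp(k)=\cP(k;\kappa)\prod_{j\ \rm even}H(k_j,\kappa_j)\,(1+O^*(1/n)).
\end{equation}

\begin{proposition}\label{prop:thin}
For integers $k_j\ge0$ with $k/n$ close to $\kappa^0$, we have $\PP(N=k)=\cP^\sharp(k)(1+O(n^{-c}))$.
\end{proposition}

\begin{proof}
If all $k_j\ge K$, use Proposition \ref{prop:can} and \eqref{sharp} with $\kappa=k$. Here $H(k_j,k_j)=1+O(1/k_j)$ by Appendix \ref{app:G}.

Now fix an even $j$, fix the other entries of $k$, and let $k_j=r$ vary in $[0,3K]$. We claim that $\log(\PP(N=k)/\cP^\sharp(k))$ is within $O(n^{-c})$ of a quadratic polynomial in $r$. On $[0,3K]$, such a polynomial is bounded by seven times its largest modulus at $K,2K,3K$. So the claim implies the proposition, by induction on the number of entries of $k$ that are smaller than $K$.

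By Lemma \ref{lem:an}, $\log\cP^\sharp(k)-\sum_{i\le r}\log\Gamma(\alpha i)$ is quadratic in $r$ up to $O(K^3/n)$. The same holds for the logarithm of the normalizing constant in \eqref{cbe} divided by $(\sum k_l)!$. It remains to treat the integral $Z(k)$ of $\prod|[\theta_i-\theta_l]|^\beta$ over ordered configurations with $N=k$.

Let $k'$ be $k$ with $r=0$. Let $\mu,g,y$ belong to the masses $k'$, and let $b$ be the point to which $J_j$ is reduced. Then $g(\theta)=\ell_j-\frac A2(\theta-b)^2+O(n|\theta-b|^3)$ with $A\asymp n$.

For the masses $k$, the band in $I_j$ lies within $C\sqrt{K/n}$ of $b$. At distance $\rho$ from that band, the potential has dropped by at least $cn\rho^2$. By Lemma \ref{lem:rig}, we may therefore restrict the $r$ points $x_l\in I_j$ to $|x_l-b|\le K^2n^{-1/2}$. Up to a negligible relative error,
\begin{equation}\label{split}
Z(k)=\frac{Z(k')}{r!}\int\prod_{l<l'}|[x_l-x_{l'}]|^\beta\,e^{\beta\sum g(x_l)}\;\EE\big[e^{\beta\sum h(x_l)}\,\big|\,N=k'\big]\,dx,
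\end{equation}
where $h=U-g$, with $U$ the potential of the other points.

For $0\le\vartheta\le1$, let $\EE_\vartheta$ be the expectation given $N=k'$, reweighted with $f(\theta)=\prod_l|[\theta-x_l]|^{\vartheta\beta}$. The logarithm of the expectation in \eqref{split} is $\beta\int_0^1\sum_l\EE_\vartheta h(x_l)\,d\vartheta$. Lemma \ref{lem:rig} applies with $\Lambda=CK$, and gives $w-y=O(K^2)$ on the contours.

The first loop equation now has the extra term $\sum_i\psi(\theta_i)(\log f)'(\theta_i)$. Modulo $\cR$, its mean is
\[
\vartheta r\beta\int\big(\ct(u-\theta)-\ct(u-a_1)\big)\ct(\theta-b)\,d\mu(\theta)+O(K^3n^{1/2}).
\]
So, with the cutoff of Section \ref{sec:le},
\[
y\,\bE_\vartheta(w-y)\in\cR+Q_0+\vartheta rQ_1+O(K^3n^{1/2}),
\]
where $Q_0$ and $Q_1$ depend only on $k'$ and $u$. The periods of $w-y$ vanish. By Lemma \ref{lem:per}, $\bE_\vartheta(w-y)$ is an affine function of $\vartheta r$ up to $O(K^3n^{-1/2})$.

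Outside the exceptional event, $h(x_l)=\sum_{j'\ne j}\oint_{j'}\log[u-x_l]\,(w-y)$. Hence $\EE_\vartheta h(x_l)=h_0+\vartheta rh_1+O(K^4n^{-1/2})$, with $h_0,h_1$ depending only on $k'$. So the logarithm of the expectation in \eqref{split} is quadratic in $r$ up to $O(K^5n^{-1/2})$.

At the cost of a factor $1+O(K^7n^{-1/2})$, we replace $g$ by its quadratic approximation and $[x_l-x_{l'}]$ by $x_l-x_{l'}$. What remains is Mehta's integral
\[
\frac1{r!}\int_{\mathbb R^r}\prod_{l<l'}|x_l-x_{l'}|^\beta e^{-\frac{\beta A}2\sum(x_l-b)^2}dx=(2\pi)^{r/2}(\beta A)^{-\frac r2-\frac\alpha2r(r-1)}\prod_{i=1}^r\frac{\Gamma(\alpha i)}{\Gamma(\alpha)},
\]
restricted to our window. Under this weight $A\sum(x_l-b)^2$ has mean $O(K^2)$, so the restriction costs a factor $1+O(K^{-2})$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose first that $t\le V$. Then all $\kappa_j>0$, $t_j=\sigma_jt$, and $\PP(\Phi\subset\gamma)=e^{\beta n\ell_1-\beta\ell\cdot\bn}\,\EE e^{\beta\bt\cdot Y}$. By \eqref{g2}, the form $\cB$ in the variables $\eta_1,\dots,\eta_{M-1}$ has eigenvalues $O(1/\log n)$ and determinant $\pi^{M-1}D^{-1}(1+O(\epsilon))$. Poisson summation gives
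\[
\sum_ke^{-\alpha\cB(k+q\sigma-\kappa)}=\alpha^{\frac12-m}D^{1/2}(1+O(n^{-c})).
\]
So \eqref{th1} follows from Proposition \ref{prop:FH}, \eqref{match} and \eqref{expo}.

Suppose next that $t\ge V$ and $s>0$. We integrate \eqref{rig} over $\Gamma_j$, in case (ii) with $\Lambda=\log^2n$. This shows that the terms with $|k-\kappa|>\log^6n$ form a fraction of \eqref{sum} smaller than any power of $n$.

If all $\kappa_j\ge\sqrt n$, then Proposition \ref{prop:can}, \eqref{expo} and \eqref{Gas} give \eqref{th1} with the sum truncated. The truncation can be removed because
\[
c|\eta|^2/\log n\le\cB(\eta)\le C|\eta|^2\log n .
\]
For the upper bound, use measures that are uniform on each band. For the lower bound, integrate $\varsigma$ against a function that equals $1$ on one band and $0$ on the others and has Dirichlet integral $O(\log n)$.

If $x\ge x_0$, the measures $\mu/n$ lie in a compact family of admissible measures. So \eqref{th2} follows from Proposition \ref{prop:thin} and \eqref{sharp}. The case $s=0$ follows by continuity, since $\mu$ does not depend on $x$ for large $x$. \qed

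\appendix

\section{Proof of Proposition \ref{prop:FH}}\label{app:FH}

We use the following case of the mixed Fisher--Hartwig theorem in \cite[Section 11]{CMNN}:
\begin{equation}\label{cmnn}
\EE e^{\beta\bt\cdot Y}/\cF(\bt)\to1\qquad\text{for fixed distinct $a_j$ and fixed real $\bt$.}
\end{equation}
To make it uniform we follow the scheme of that paper, tracking the dependence on $\bt$ and $\delta$.

By \cite{KN,KS}, the vector $-Y$ has the law of $\big(\sum_{k<n}\Upsilon_k^j+\arg(1-e^{i(\vartheta+\psi_n^j)})\big)_j$, where
\[
\psi_1^j=a_j,\qquad\Upsilon_k^j=\arg(1-\xi_ke^{i\psi_k^j}),\qquad\psi_{k+1}^j=\psi_k^j+a_j-2\Upsilon_k^j .
\]
Here $\vartheta$ is uniform, $\xi_k$ is rotation invariant with $|\xi_k|^2\sim{\rm Beta}(1,\alpha k)$, and all are independent. The sign of $Y$ is irrelevant because the statement is even in $\bt$.

Let $W_k=\exp(\beta\sum_{l<k}\bt\cdot\Upsilon_l)$. Put $E_k=E_k(\bt)=\EE W_k$, $\bar E_k=E_k(\Re\bt)$ and $E_k^{jl}=\EE[W_ke^{i(\psi_k^j-\psi_k^l)}]$. For $p\in\mathbb Z^M$,
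\begin{equation}\label{shift}
\EE[W_ke^{ip\cdot\psi_k}]=e^{ikp\cdot a}E_k(\bt-2ip/\beta).
\end{equation}
Let $T\ge1+|\bt|$ and $k\delta\ge CT^4$, and write $\bt^2=\sum t_j^2$. We expand one step in $\xi_k$. The terms of odd order have mean zero, so
\begin{align*}
E_{k+1}&=\Big(1+\frac{\alpha\bt^2}k\Big)E_k+\frac\alpha k\sum_{j\ne l}t_jt_lE_k^{jl}+O(T^4k^{-2}\bar E_k),\\
E_{k+1}^{jl}&=e^{i(a_j-a_l)}E_k^{jl}+O(T^2k^{-1}\bar E_k).
\end{align*}
It follows that
\[
u_k=k^{-\alpha\bt^2}\Big(E_k+\frac\alpha k\sum_{j\ne l}\frac{t_jt_lE_k^{jl}}{1-e^{i(a_j-a_l)}}\Big)
\quad\text{satisfies}\quad
|u_{k+1}-u_k|\le\frac{CT^4}{k^2\delta}\,|k^{-\alpha\bt^2}|\,\bar E_k .
\]
For real $\bt$ this gives $E_k=Q(\bt)k^{\alpha\bt^2}(1+O(T^4/k\delta))$, with some $Q(\bt)>0$.

For complex $\bt$, put $\varkappa=\alpha|\Im\bt|^2$. Then $|k^{-\alpha\bt^2}|\bar E_k\le CQ(\Re\bt)k^\varkappa$. If $\varkappa<\frac12$, we sum over $k\ge n$. This gives an analytic extension of $Q$ with
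\begin{equation}\label{A1}
E_n=Q(\bt)n^{\alpha\bt^2}+O(T^4/K)\,\bar E_n .
\end{equation}
For any $\varkappa$, and $T^4\le c\sqrt K$, summing from $\lfloor n/\sqrt K\rfloor$ to $n$ gives
\begin{equation}\label{A2}
|E_n|\le C\big(K^{-\varkappa/2}+T^4K^{-1/2}\big)\bar E_n .
\end{equation}

Integrating over $\vartheta$ multiplies $W_n$ by $h(\psi_n)$, where $h(\psi)=\int\prod_j\mathsf e_j(\vartheta+\psi^j)\frac{d\vartheta}{2\pi}$ and $\mathsf e_j$ is the periodic function equal to $e^{\alpha t_j(\theta-\pi)}$ on $(0,2\pi)$. The mean of $h$ is $h_0(\bt)=\prod_j\frac{\sinh\pi\alpha t_j}{\pi\alpha t_j}$. Its Fourier coefficients are bounded by $h_0(\Re\bt)$ and vanish unless $\sum p_j=0$. Each $\mathsf e_j$ has bounded variation, so $h$ has Lipschitz constant at most $CT^{M+1}h_0(\Re\bt)$.

Replace $h$ by its Fej\'er mean of order $P\ge T$, and use \eqref{shift}. Let $r_0=\min(1/(M\beta),\beta^{-1/2})$. If $p\ne0$, some partial sum of $\Im\bt-2p/\beta$ has modulus at least $1/\beta$. So \eqref{A2} applies to this term with $\varkappa\ge\alpha r_0^2$. For $p=0$ we use \eqref{A1} if $|\Im\bt|<r_0$, and \eqref{A2} otherwise. The main term is $h_0(\bt)Q(\bt)n^{\alpha\bt^2}1_{|\Im\bt|<r_0}$, and the error is at most
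\[
C\Big(T^{M+1}P^{-1/2}+P^M\big(K^{-\alpha r_0^2/2}+P^4K^{-1/2}\big)\Big)h_0(\Re\bt)\,\bar E_n .
\]
We take $P$ to be a small power of $K$, and $T$ a smaller power. Finally, \eqref{cmnn} shows that $h_0(\bt)Q(\bt)n^{\alpha\bt^2}=\cF(\bt)$ for all real $\bt$ and all distinct $a_j$. Analyticity extends this identity to $|\Im\bt|<r_0$. \qed

\section{Proof of Lemma \ref{lem:gap}}\label{app:gap}

Put charges $z_j$ on disjoint circles of radius $c\delta$ centred at $e^{ia_j}$. Their logarithmic energy is nonnegative. This gives $z\cdot\Sigma z\ge|z|^2\log(c\delta/d)$, and the upper bound is clear.

Let $d_j=b_j-a_j$. On the $j$th gap, $|y|=\frac n2|(b_j-u)/(u-a_j)|^{1/2}(1+O(d/\delta))$. We integrate $|y|$ and $|u-a_j||y|$ over the gaps, and use $\int_0^{2\pi}g=0$. This gives
\begin{equation}\label{B1}
t_j=\tfrac14nd_j\,(1+O(d/\delta)),\qquad \ell\cdot\bn=\frac n{2\pi}\sum_j\int_{I_j}(\ell_j-g)=\tfrac12|\bt|^2(1+O(d/\delta)).
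\end{equation}

By \eqref{y}, $\pi(\kappa-\bn)=\nabla\Xi$, where $\Xi_j=-\frac n2\Re\int_{a_j}^{a_j+i\infty}(\prod f_l-1)\,du$. On this line put $u=a_j+i\log(1+X)$, $\varpi=1-e^{-id_j}$ and $h_l=\partial_u\log(1-e^{i(u-a_l)})$. Then $f_j=\sqrt{1+\varpi/X}$. For $l\ne j$ we have $|h_l|\le C/(\delta+X)$ and $f_l-1=-\frac12d_lh_l\,(1+O(d/\delta))$. So replacing $\prod f_l-1$ by $\sum(f_l-1)$ changes $\Xi_j$ by $O(v\epsilon)$.

Up to relative errors $O(d)$,
\[
\int_0^\infty\frac{\sqrt{1+\varpi/X}-1}{1+X}\,dX=\frac\varpi2\Big(1+\log\frac4\varpi\Big),\qquad
\int_0^\infty\frac{dX}{(1+X)\sqrt{X(X+\varpi)}}=\log\frac4\varpi .
\]
The first integral gives $\Xi=\Sigma\bt+\bt+O(v\epsilon)$. Together with \eqref{B1} and $F=\ell\cdot\kappa=\ell\cdot\bn-\bt\cdot\Xi$, this proves \eqref{g1}.

Next let $\omega=\frac n{2y}\sum z_l\ct(u-a_l)=i\sum z_lh_l/\prod f_l$. Its integral over the $j$th gap, from left to right, is $\pi z_j+O(\epsilon|z|)$. The same computation, now with the second integral, shows that its periods are $\eta=\pi^{-1}\nabla\Sigma z+O(\epsilon|z|)$. In the notation of Lemma \ref{lem:per}, $\cB(\eta)=-\sum p_j\eta_j$, and $p_j-p_{j-1}$ is the gap integral. This gives the first formula in \eqref{g2}.

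On the bands, $|\omega|=|P|/\sqrt R$, where $P$ is a trigonometric polynomial of degree at most $m-1$ with $P(a_j)=z_j\prod_{l\ne j}[a_j-a_l]$. By Vandermonde's formula, the map from the coefficients of $P$ to $(\eta_j)_{j<M}$ has determinant of modulus $\cA$. The map to $(z_j)_{j<M}$ has determinant of modulus $1/\Delta_{aa}$. Hence $\cA\Delta_{aa}=D(1+O(\epsilon))$.

Up to factors $1+O(\epsilon)$, we also have $\Delta_{bb}=\Delta_{aa}$ and $\Delta_{ab}=\Delta_{aa}^2\prod|d_j|$. Since $\frac12-\nu+2\lambda-\lambda'=0$, the formula for $\tau$ follows. \qed

\section{Proof of \eqref{Gas}}\label{app:G}

Let $\Psi_0(z)=\varphi(z+q)+\frac{z+q}2\log2\pi-\frac{\lambda'}2\log(z+q)$. Since $12\lambda'=\alpha+\alpha^{-1}$, Stirling's formula gives $\Psi_0(z)-\Psi_0(z-1)=\log\Gamma(\alpha z)+O(z^{-2})$ for $|\arg z|\le3\pi/4$. Summing the errors shows that $c_\beta$ exists. It also yields an analytic function $\Psi$ with
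\[
\Psi(z)-\Psi(z-1)=\log\Gamma(\alpha z),\qquad\Psi(0)=0,\qquad\Psi=\Psi_0+c_\beta+O(1/z).
\]
In particular $H(k,k)=1+O(1/k)$.

Put $\Psi_1(z)=z\log\alpha+\log\Gamma(z)+\Psi(z-1)$. Then $\Psi_1(z+1)-\Psi_1(z)=\log\Gamma(1+\alpha z)$ and $\Psi_1(0)=\Psi_1(1)=\log\alpha$. By Stirling's formula,
\[
\Psi_1(z)=\varphi(z-q)+\frac{z+q}2\log2\pi-\frac{\lambda'}2\log z+c_\beta+\frac12\log\alpha+O(1/z).
\]
The product defining $\cG$ telescopes, and gives
\begin{align*}
\log\cG(t)&=\Psi_1(it)+\Psi_1(-it)+(\alpha t^2-2)\log\alpha\\
&=-\alpha t^2\log t+\tfrac32\alpha t^2+\pi\alpha qt+(\nu-\lambda')\log t+\log C_\beta+O(1/t).
\end{align*}
As $\nu-\lambda'=\lambda$, this is \eqref{Gas}. \qed

\end{document}
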